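\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tp}{\mathsf T_p}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\SB}{\mathsf{SB}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmAlfa}{Theorem}
\renewcommand{\thethmAlfa}{\Alph{thmAlfa}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
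\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weighted trees and asymptotic smoothness]{Weighted trees, universality and asymptotic uniform smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B03, 46B06, 46B20, 54H05}

\begin{abstract}
Let $1<p\le\infty$. We give an elementary proof of a theorem of Causey and Lancien: among the separable Banach spaces with an equivalent $p$-asymptotically uniformly smooth norm, there is one which has all the others as subspaces and as quotients. The main step is a direct embedding into an explicit space of H\"older functions on a weighted tree. We also give a short proof of their theorem that this class is analytic complete.
\end{abstract}

\maketitle

\section{Introduction}

Asymptotic uniform smoothness of power type $p$ is an upper $\ell_p$ estimate which makes no reference to coordinates. The spaces having an equivalent norm of this kind form a class $\Tp$, which is usually defined through an infinite game \cite{Causey}. We write $\Sep$ for the class of separable Banach spaces. The purpose of this note is to give a simple proof of the following result of Causey and Lancien \cite{CL}.

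\begin{thmAlfa}\label{A}
Let $1<p\le\infty$. The class $\Tp\cap\Sep$ has a member $U_p$ with the following property: each $X\in\Tp\cap\Sep$ is isomorphic to a subspace of $U_p$, and also to a quotient of $U_p$.
\end{thmAlfa}

In \cite{CL}, the difficult step is supplied by Theorem 1.1 of Freeman, Odell, Schlumprecht and Zs\'ak \cite{FOSZ}, which builds on work of Odell and Schlumprecht \cite{OS}. On that route, finite dimensional decompositions are obtained from the theorems of Zippin \cite{Zippin} and of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{DFJP}. They are blocked several times, renormed, and finally placed in Schechtman's universal space \cite{Schechtman}. The sequel \cite{CL2} follows the same scheme for related classes. Schlumprecht's later proof of Zippin's theorem \cite{Schlumprecht} also proceeds by successive blockings, starting from a Markushevich basis.

None of these results is needed here. In Section \ref{game} we turn a winning strategy into a bounded function on the dual ball whose increments locally control distances. In Section \ref{trees} we define two spaces $H_p\subset U_p$, each by a one line formula. Section \ref{universal} then has two steps. By compactness of the dual ball, every $X\in\Tp\cap\Sep$ embeds into $H_p$. By a telescoping sum, every subspace of $H_p$ is a quotient of $U_p$. The proof starts from the definition of $\Tp$ and uses only basic functional analysis. In particular, it assumes neither the renorming theorem of \cite{Causey} nor the separability of $X^*$.

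Several of the ideas have a history. Value functions of games or trees are used for renorming in \cite{GKL2,Kalton,Causey}. Successive subdivisions of the dual ball are used for embedding in \cite{Zippin,GMS}. Norms defined by segments of a tree go back to James \cite{James}, and listing countably many choices along a tree is Schechtman's device \cite{Schechtman}. The quotient step, with its overlapping finite dimensional subspaces, adapts the method of Johnson and Zippin \cite{JZ} for $\ell_p$-sums and $c_0$-sums; see also \cite{JLPS} and \cite[Theorem 12.4.6]{BL}. What we believe to be new is the embedding into $H_p$, in which the increments of the value function serve as the weights of the tree.

In Section \ref{complexity} we reprove the second theorem of \cite{CL}, whose case $p=\infty$ is due to Kurka \cite{Kurka}.

\begin{thmAlfa}\label{B}
Let $1<p\le\infty$. Then $\Tp\cap\Sep$ is an analytic complete, hence non-Borel, class of separable Banach spaces.
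\end{thmAlfa}

We keep Kurka's reduction from Hurewicz's theorem, and the $q$-convexification added in \cite{CL}. The Tsirelson type spaces of Argyros and Deliyanni \cite{AD}, whose structure theory is needed in those proofs, are replaced by an explicit series of norms. All values of $p$ are treated together.

\section{The game for $p$-AUS-able spaces}\label{game}

The scalar field $\K$ is $\mathbb R$ or $\mathbb C$, subspaces are closed, and $B_X$ is the closed unit ball of $X$. Throughout, $p\in(1,\infty]$ is fixed and $q\in[1,\infty)$ is its conjugate exponent. The ball $B_{X^*}$ always carries the weak$^*$ topology.

Let $c>0$. In round $i=1,2,\ldots$ of the game $T(c,p)$ on $X$, Player I names a weak neighborhood $W_i$ of $0$ and Player II answers with some $x_i\in W_i\cap B_X$. Player I wins if $\|\sum_i a_ix_i\|\le c\|a\|_p$ for every $a$ in the space $c_{00}$ of finitely supported scalar sequences. By duality, this means that
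\begin{equation}\label{win}
\sum_i|f(x_i)|^q\le c^q\qquad\text{for all }f\in B_{X^*}.
\end{equation}

\begin{definition}
A Banach space $X$ belongs to $\Tp$ if, for some $c>0$, Player I has a winning strategy in $T(c,p)$ on $X$.
\end{definition}

This is the definition used in \cite{CL}; the link with renormings is recalled in Remark \ref{renorming}. Clearly $\Tp$ is stable under isomorphisms and under passing to subspaces.

We begin with two standard facts. A finite dimensional decomposition (FDD) has an \emph{upper $p$ estimate with constant $C$} if
\[
\|z_1+\cdots+z_m\|\le C\,\big\|(\|z_j\|)_{j=1}^m\big\|_p
\]
whenever $z_1<\cdots<z_m$, that is, whenever the $z_j$ have successive finite supports.

\begin{lemma}\label{upper}
A space with an FDD having an upper $p$ estimate belongs to $\Tp$.
\end{lemma}

\begin{proof}
Let $P_n$ be the partial sum projections, with $P_0=0$, and let $n_0=0$. In round $i$, Player I names $\{x:\|P_{n_{i-1}}x\|<2^{-i}\}$. After seeing $x_i$, he picks $n_i>n_{i-1}$ with $\|x_i-P_{n_i}x_i\|<2^{-i}$. The vectors $z_i=(P_{n_i}-P_{n_{i-1}})x_i$ are successive, $\|x_i-z_i\|\le2^{1-i}$ and $\|z_i\|\le2$. So he wins with $c=2C+2$.
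\end{proof}

\begin{lemma}\label{lift}
If $Y$ is a finite codimensional subspace of $X$, there is a finite dimensional subspace $E$ of $X$ such that $B_X\subset 2B_E+3B_Y$.
\end{lemma}

\begin{proof}
The ball of $X/Y$ lies in the convex hull of finitely many points of norm less than $2$. Lift them to points of $2B_X$, and let $E$ be the span of the liftings. For each $x\in B_X$ there is then $e\in2B_E$ with $x-e\in Y$, and $\|x-e\|\le3$.
\end{proof}

The next proposition contains all that the embedding requires from the game.

\begin{proposition}\label{potential}
Let $X\in\Tp$. There is a bounded function $\Phi:B_{X^*}\to[0,\infty)$ with $\Phi(0)=0$ such that, for every $g\in B_{X^*}$ and $\eps>0$,
\[
\|f-g\|^q\le\Phi(f)-\Phi(g)+\eps
\]
for all $f$ in some neighborhood of $g$ in $B_{X^*}$.
\end{proposition}

\begin{proof}
Fix a winning strategy for Player I in $T(c,p)$ and put
\[
\Phi(f)=3^q\sup\sum_{i=1}^n|f(x_i)|^q,
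\]
the supremum being over all finite plays $(x_1,\ldots,x_n)$ against this strategy. Player II can continue any such play by zeros, so $\Phi\le(3c)^q$ by \eqref{win}.

Given $g$ and $\eps$, choose a finite play with $3^q\sum_{i=1}^n|g(x_i)|^q>\Phi(g)-\eps/2$. The next move of Player I contains a finite codimensional subspace $Y$, which we may take inside $\ker g$. Player II can answer with any vector of $B_Y$. Hence, for $f$ near $g$,
\[
\Phi(f)\ge3^q\sum_{i=1}^n|f(x_i)|^q+3^q\|f|_Y\|^q\ge\Phi(g)-\frac\eps2+\big(3\|f|_Y\|\big)^q.
\]
On the other hand, with $E$ as in Lemma \ref{lift},
\[
\|f-g\|\le3\|f|_Y\|+2\|(f-g)|_E\|.
\]
The first term is at most $3$, and the second tends to $0$ as $f\to g$. So $\|f-g\|^q\le(3\|f|_Y\|)^q+\eps/2$ for $f$ near $g$, and the result follows.
\end{proof}

\section{Segment norms on trees}\label{trees}

A \emph{tree} is a set of nonempty finite sequences which contains the nonempty initial parts of its members. We write $|t|$ for the length of $t$, $t^-$ for $t$ without its last term, and $s\prec t$ if $s$ is a proper initial part of $t$, possibly the empty sequence $\varnothing$. A \emph{segment} is a set $(s,t]=\{r:s\prec r\preceq t\}$, where $t$ is in the tree and $s\prec t$.

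Both trees in this section are countable. We enumerate each so that every node comes after its initial parts, and the relation $<$ between finitely supported families refers to this enumeration. An interval of the enumeration meets a segment in a segment or not at all. Consequently:
\begin{itemize}
\item[$(*)$] if $z_1<\cdots<z_m$, every segment $I$ splits into consecutive pieces $I_1,\ldots,I_m$, each a segment or empty, with $I\cap\supp z_j\subset I_j$.
\end{itemize}

Let $\cW$ be the tree of all nonempty finite sequences of positive rationals. The \emph{weight} $w(t)$ of a node is its last term, and $w(I)=\sum_{t\in I}w(t)$.

\begin{definition}
For $z:\cW\to\K$, set
\[
\|z\|=\sup_{I\text{ segment}}\ \frac1{w(I)^{1/q}}\Big|\sum_{t\in I}z(t)\Big|.
\]
The functions of finite norm form a Banach space, and $H_p$ is the closure in it of the finitely supported functions.
\end{definition}

Thus $\|z\|$ is the H\"older constant, of exponent $1/q$, of the partial sums of $z$ along the branches. Let $(e_n)_{n\ge1}$ be the indicator functions of the nodes, in the order of the enumeration.

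\begin{proposition}\label{H}
The sequence $(e_n)$ is a bimonotone basis of $H_p$, and it has an upper $p$ estimate with constant $1$.
\end{proposition}

\begin{proof}
Passing to a subsegment does not increase the weight, so restriction to an interval of the enumeration does not increase the norm. This is the first assertion. Let $z_1<\cdots<z_m$ have sum $z$, and split a segment $I$ as in $(*)$. By H\"older's inequality,
\[
\Big|\sum_{t\in I}z(t)\Big|\le\sum_{j=1}^m w(I_j)^{1/q}\|z_j\|\le w(I)^{1/q}\,\big\|(\|z_j\|)_{j=1}^m\big\|_p.\qedhere
\]
\end{proof}

Call a subspace of $H_p$ \emph{rational} if it is spanned by finitely many finitely supported vectors with coordinates in $\Q$ (in $\Q+i\Q$ if $\K=\mathbb C$). The zero subspace is allowed. Write $F<G$ if $y<z$ for all $y\in F$ and $z\in G$. Let $\cR$ be the tree of all sequences $t=(F_1,\ldots,F_n)$ of rational subspaces such that
\[
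F_i<F_j\quad\text{whenever }j\ge i+2,
\]
and let $F_t$ denote the last term of $t$.

\begin{definition}
The space $U_p$ is the completion of the space of finitely supported families $u=(u(t))_{t\in\cR}$, with $u(t)\in F_t$, under the norm
\[
\|u\|=\sup_{I\text{ segment}}\Big\|\sum_{t\in I}u(t)\Big\|_{H_p}.
\]
\end{definition}

\begin{proposition}\label{U}
The space $U_p$ belongs to $\Tp\cap\Sep$ and contains $H_p$ isometrically.
\end{proposition}

\begin{proof}
Restrictions to intervals of the enumeration are again contractive, so the nonzero $F_t$ form an FDD of $U_p$. Let $u_1<\cdots<u_m$, and split a segment $I$ as in $(*)$. Discard the indices $j$ for which $I_j$ is empty, and renumber the others. The vectors $h_j=\sum_{t\in I_j}u_j(t)$ of $H_p$ satisfy $\|h_j\|\le\|u_j\|$. If $k\ge j+2$, some node lies strictly between $I_j$ and $I_k$, so $h_j<h_k$ by the definition of $\cR$. Applying Proposition \ref{H} to the odd and to the even indices, we get $\|\sum_jh_j\|\le2\|(\|u_j\|)_j\|_p$. So the FDD has an upper $p$ estimate with constant $2$, and $U_p\in\Tp$ by Lemma \ref{upper}.

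Finally, send $\sum_ka_ke_k$ to the family equal to $a_ke_k$ at the node $(\K e_1,\ldots,\K e_k)$ for each $k$, and to $0$ elsewhere. This is an isometry because $(e_n)$ is bimonotone.
\end{proof}

\section{Universality for separable $p$-AUS-able spaces}\label{universal}

\subsection{The main result}

We treat subspaces first, then quotients.

\begin{theorem}\label{embedding}
Every $X\in\Tp\cap\Sep$ is isomorphic to a subspace of $H_p$.
\end{theorem}

\begin{proof}
Let $(x_i)_{i\ge1}$ be dense in $X$, and let $\Phi$ be given by Proposition \ref{potential}. For $g\in B_{X^*}$ and $n\ge0$, let $V_n(g)$ be the set of all $f\in B_{X^*}$ such that
\[
\|f-g\|^q\le\Phi(f)-\Phi(g)+2^{-n}\quad\text{and}\quad|(f-g)(x_i)|\le4^{-n}\ \text{ for }1\le i\le n.
\]
It is a neighborhood of $g$, and $V_0(0)=B_{X^*}$.

We construct a tree $\cS\subset\cW$, with finitely many nodes of each length, together with compact sets $K_s$ and points $g_s$ such that
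\[
g_s\in K_s\subset V_{|s|}(g_s)\qquad\text{for }s\in\cS\cup\{\varnothing\}.
\]
Start with $K_\varnothing=B_{X^*}$ and $g_\varnothing=0$. Suppose that $K_s$ and $g_s$ are defined, and let $n=|s|$. Each $g\in K_s$ has a compact neighborhood, relative to $K_s$, contained in $V_{n+1}(g)$. Finitely many of these neighborhoods cover $K_s$. They will be the sets $K_t$, and the corresponding points $g$ will be the points $g_t$, attached to the immediate successors $t$ of $s$. We name these successors by appending to $s$ pairwise distinct rationals $w(t)$ with
\begin{equation}\label{weights}
2\cdot2^{-n}\le w(t)-\big(\Phi(g_t)-\Phi(g_s)\big)\le3\cdot2^{-n}.
\end{equation}
These rationals are positive because $g_t\in V_n(g_s)$. This completes the construction.

Now let $t\in\cS$ and let $s\prec t$ be any of its initial parts. Add the inequalities \eqref{weights} along $(s,t]$. The values of $\Phi$ telescope, and $g_t\in K_s\subset V_{|s|}(g_s)$. So, with $C=6+\sup\Phi$,
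\begin{equation}\label{holder}
\|g_t-g_s\|^q+2^{-|s|}\le w\big((s,t]\big)\le C.
\end{equation}

For $x\in X$, define $Jx:\cW\to\K$ by $Jx(t)=(g_t-g_{t^-})(x)$ on $\cS$ and $Jx=0$ off $\cS$. A segment of $\cW$ meets $\cS$ in a segment or not at all, so
\begin{equation}\label{normJ}
\|Jx\|=\sup\bigg\{\frac{|(g_t-g_s)(x)|}{w((s,t])^{1/q}}:\ t\in\cS,\ s\prec t\bigg\}.
\end{equation}
By \eqref{holder}, $\|Jx\|\le\|x\|$. For each $n$ the sets $V_n(g_t)$, $|t|=n$, cover $B_{X^*}$, so the points $g_t$ are weak$^*$ dense in $B_{X^*}$. Taking $s=\varnothing$ in \eqref{normJ} therefore gives $\|Jx\|\ge C^{-1/q}\|x\|$.

It remains to check that $Jx\in H_p$, and it suffices to do so for $x=x_i$. Let $n\ge i$, and replace by $0$ the values of $Jx_i$ at the finitely many nodes of $\cS$ of length at most $n$. The norm of the resulting function is the supremum in \eqref{normJ} restricted to $|s|\ge n$. By \eqref{holder} and the definition of $V_{|s|}(g_s)$, it is at most $\sup_{m\ge n}4^{-m}2^{m/q}\le2^{-n}$. So $Jx_i$ is a limit of finitely supported functions.
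\end{proof}

\begin{theorem}\label{quotient}
Every subspace $X$ of $H_p$ is isomorphic to a quotient of $U_p$.
\end{theorem}

\begin{proof}
Let $(x_k)_{k\ge1}$ be dense in $X$, and let $P_n$ be the partial sum projections of the basis $(e_n)$. Put $n_0=0$, $X_0=X$ and $E_0=\{0\}$. For $k=1,2,\ldots$, choose in turn:
\begin{enumerate}[(a)]
\item an integer $n_k>n_{k-1}$ with $F_i\subset P_{n_k}H_p$ for all $i<k$, and put $X_k=X\cap\ker P_{n_k}$;
\item by Lemma \ref{lift}, a finite dimensional $E_k\subset X$ containing $E_{k-1}$ and $x_k$, such that $B_X\subset2B_{E_k}+X_k$;
\item a rational subspace $F_k\subset\ker P_{n_{k-1}}$ and a linear bijection $A_k$ from $F_k$ onto $E_k\cap X_{k-1}$, with $\|A_kh-h\|\le2^{-k}\|h\|$ for all $h\in F_k$.
\end{enumerate}
To obtain (c), approximate a basis of $E_k\cap X_{k-1}$ by finitely supported rational vectors of $\ker P_{n_{k-1}}$. By (a) and (c), $F_i<F_j$ for $j\ge i+2$. Hence the nodes $t_k=(F_1,\ldots,F_k)$ form a branch of $\cR$.

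For finitely supported $u\in U_p$, put $Qu=\sum_kA_ku(t_k)\in X$. Then
\[
\|Qu\|\le\Big\|\sum_ku(t_k)\Big\|+\sum_k2^{-k}\|u(t_k)\|\le2\|u\|,
\]
so $Q$ extends to a bounded operator from $U_p$ to $X$.

Let $m\ge1$ and $x\in B_{E_m}$. Put $y_0=0$ and $y_m=x$. For $0<k<m$, use (b) to pick $y_k\in2B_{E_k}$ with $x-y_k\in X_k$. For $1\le k\le m$, the vector $y_k-y_{k-1}$ lies in $E_k\cap X_{k-1}$ and has norm at most $4$. So it equals $A_kh_k$ for some $h_k\in F_k$ with $\|h_k\|\le8$. Let $u(t_k)=h_k$ for $k\le m$, and $u=0$ elsewhere. Then $Qu=x$ and
\[
\|u\|=\max_{0\le i<j\le m}\Big\|\sum_{k=i+1}^jh_k\Big\|\le\max_{0\le i<j\le m}\|y_j-y_i\|+\sum_{k=1}^m2^{-k}\|h_k\|\le12.
\]
Thus $Q(12B_{U_p})$ contains $\bigcup_mB_{E_m}$, which is dense in $B_X$. By the usual successive approximation argument, $Q$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{U}, $U_p\in\Tp\cap\Sep$. Any $X\in\Tp\cap\Sep$ is isomorphic to a subspace of $H_p$ by Theorem \ref{embedding}. That subspace embeds into $U_p$ by Proposition \ref{U}, and is isomorphic to a quotient of $U_p$ by Theorem \ref{quotient}.
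\end{proof}

\subsection{Two remarks on the space $H_p$}

\begin{remark}\label{renorming}
The separable case of the renorming theorem of \cite{Causey} is a by-product. Let $\overline\rho_X(\tau)$ be the supremum of $\limsup_\lambda\|y+\tau x_\lambda\|-1$ over $y\in B_X$ and weakly null nets $(x_\lambda)$ in $B_X$. For $p<\infty$, the norm is \emph{$p$-asymptotically uniformly smooth} ($p$-AUS) if $\overline\rho_X(\tau)\le C\tau^p$ for some $C$ and all $\tau\ge0$. For $p=\infty$, one asks that $\overline\rho_X$ vanish near $0$. Since $\overline\rho_X(\tau)\le\tau$, in both cases this amounts to $1+\overline\rho_X(\tau)\le\|(1,K\tau)\|_p$ for some $K$ and all $\tau\ge0$. By Proposition \ref{H}, $H_p$ satisfies this with $K=1$. So every $X\in\Tp\cap\Sep$ has an equivalent $p$-AUS norm.

The converse is the easy direction. Given such a norm, Player I can, by compactness of the set of coefficients, choose $W_n$ so that the sums $s_n=\sum_{i\le n}a_ix_i$ satisfy $\|s_n\|\le\|(\|s_{n-1}\|,K|a_n|)\|_p+2^{-n}$ whenever all $|a_i|\le1$. He then wins with $c=K+1$.
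\end{remark}

\begin{remark}
By Proposition \ref{H}, $H_\infty$ is isometric to $c_0$. So Theorem \ref{embedding} contains the theorem of Godefroy, Kalton and Lancien \cite{GKL} (see also \cite{KW,JLPS}) that the spaces in $\mathsf T_\infty\cap\Sep$ embed into $c_0$. As recalled in \cite{CL}, some subspaces of $c_0$ are not isomorphic to quotients of $c_0$. Hence $H_\infty$ cannot replace $U_\infty$ in Theorem \ref{A}.
\end{remark}

\section{Complexity of $\Tp\cap\Sep$}\label{complexity}

\subsection{Preliminaries}

We use Bossard's coding \cite{Bossard}. Let $\Delta$ be the Cantor space, and let $\SB$ be the set of subspaces of $C(\Delta)$. It is a standard Borel space for the $\sigma$-algebra generated by the sets $\{X:X\cap O\ne\varnothing\}$, with $O$ open in $C(\Delta)$. A class of separable spaces which is stable under isomorphisms is identified with the set of its members in $\SB$. It is \emph{analytic complete} if it is analytic and every analytic subset of a standard Borel space is its preimage under some Borel map.

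Let $\cK$ be the space of nonempty compact subsets of the power set $2^\N$, with the Vietoris topology. We quote two classical facts.
\begin{enumerate}[(F1)]
\item For each separable $Z$, the set of all $X\in\SB$ which embed isomorphically into $Z$ is analytic \cite[Theorem 2.3]{Bossard}.
\item The set of all $\cM\in\cK$ having an infinite member is analytic complete (Hurewicz; see \cite[Section 27]{Kechris}).
\end{enumerate}

\subsection{Analytic completeness}

Say that $M\subset\N$ \emph{cuts} a finite interval of integers $[l,m]$ if it meets $(l,m]$. Fix $\cM\in\cK$. Let $\cF_1$ consist of the subsets of $\N$ with at most one element. Let $\cF_{k+1}$ consist of the sets $A\subset\N$ for which there is $M\in\cM$ such that
\[
A\cap I\in\cF_k\quad\text{for every finite interval $I$ not cut by }M.
\]
This is a variant of the iteration defining the Schreier families \cite{AA}. By induction, each $\cF_k$ is closed under taking subsets, and so $\cF_k\subset\cF_{k+1}$. The displayed condition defines a closed set of pairs $(A,M)\in2^\N\times\cM$, so each $\cF_k$ is compact. For $a\in c_{00}$, put
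\[
|a|_\cM=\Big(\sum_{k=1}^\infty2^{-k}\max_{A\in\cF_k}\sum_{n\in A}|a_n|^q\Big)^{1/q}.
\]
Let $X_\cM$ be the completion of $c_{00}$ under $\|x\|=\sup\{|\sum_na_nx_n|:|a|_\cM\le1\}$. The unit vectors $(v_n)$ of $c_{00}$ are normalized and $1$-unconditional for both norms.

\begin{proposition}\label{dichotomy}
The space $X_\cM$ belongs to $\Tp$ if and only if $\cM$ has an infinite member.
\end{proposition}

\begin{proof}
Write $La$ for the restriction of $a$ to $L\subset\N$. Suppose that $M\in\cM$ is infinite. The maximal intervals not cut by $M$ form a partition $I_1<I_2<\cdots$ of $\N$ into finite sets. If $A_j\subset I_j$ and $A_j\in\cF_k$ for all $j$, then $\bigcup_jA_j\in\cF_{k+1}$. This gives the second of the inequalities
\[
|a|_\cM^q\le\sum_j|I_ja|_\cM^q\le2|a|_\cM^q,
\]
and the first is clear. Hence $\sum_i|L_ia|_\cM^q\le2|a|_\cM^q$ whenever the $L_i$ are pairwise disjoint and each is a union of some of the $I_j$. By H\"older's inequality, the FDD of $X_\cM$ given by the intervals $I_j$ has an upper $p$ estimate with constant $2^{1/q}$. So $X_\cM\in\Tp$ by Lemma \ref{upper}.

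Suppose now that all members of $\cM$ are finite. Then so are all members of each $\cF_k$, by induction. Indeed, if $M\subset[1,l]$ witnesses that $A\in\cF_{k+1}$, then $A\cap[l,m]\in\cF_k$ for all $m\ge l$, so $A\cap[l,\infty)\in\cF_k$ by compactness.

Assume that Player I has a winning strategy in $T(c,p)$ on $X_\cM$. Since $(v_n)$ is bounded, every weak neighborhood of $0$ contains vectors $(v_i-v_j)/2$ with $i<j$ and $i$ arbitrarily large. So Player II can play $(v_{i_r}-v_{j_r})/2$ in round $r$, with $i_1<j_1<i_2<\cdots$. Let $L=\{i_1,i_2,\ldots\}$. By \eqref{win},
\begin{equation}\label{lower}
\sum_n|a_n|^q\le(2c)^q|a|_\cM^q\qquad\text{for all $a\in c_{00}$ supported in }L.
\end{equation}
We conclude with the argument of Pt\'ak's lemma \cite{Ptak}. Fix $k$. The functions $A\mapsto\mathbf 1_A(n)$, $n\in L$, are uniformly bounded and tend pointwise to $0$ on $\cF_k$, so they are weakly null in $C(\cF_k)$. By Mazur's theorem, some convex combination of them has norm at most $2^{-k}$. In other words, there is $a\in c_{00}$ supported in $L$ with $\sum_n|a_n|^q=1$ and $\sum_{n\in A}|a_n|^q\le2^{-k}$ for all $A\in\cF_k$. Since the families increase, $|a|_\cM^q\le2^{-k}+2^{-k}$. For large $k$ this contradicts \eqref{lower}.
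\end{proof}

The remaining point is a routine coding argument (compare \cite[Lemma 2.4]{Kurka}), which we include for completeness.

\begin{lemma}\label{borel}
There is a Borel map $\Theta:\cK\to\SB$ such that $\Theta(\cM)$ is isomorphic to $X_\cM$ for every $\cM$.
\end{lemma}

\begin{proof}
Choose finite grids $\Gamma_n\subset B_\K$ such that each $\lambda\in B_\K$ is within $2^{-n-1}$ of a point of $\Gamma_n$ of modulus at most $|\lambda|$. Identify $\Delta$ with $\prod_n\Gamma_n$, and define $\varphi_n^\cM\in C(\Delta)$ by
\[
\varphi_n^\cM(\gamma)=\begin{cases}\gamma_n&\text{if }|(\gamma_1,\ldots,\gamma_n,0,0,\ldots)|_\cM\le1,\\0&\text{otherwise.}\end{cases}
\]
Let $x\in c_{00}$. Each sequence $(\varphi_n^\cM(\gamma))_{n\le m}$ is a truncation of $\gamma$ of $|\cdot|_\cM$-norm at most $1$, so $\|\sum_nx_n\varphi_n^\cM\|_\infty\le\|x\|$. Conversely, if $|a|_\cM\le1$, round each $a_n$ to $\gamma_n\in\Gamma_n$ as above. Then $\varphi_n^\cM(\gamma)=\gamma_n$ for all $n$, and it follows that
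\[
\Big\|\sum_nx_n\varphi_n^\cM\Big\|_\infty\ge\|x\|-\tfrac12\max_n|x_n|\ge\tfrac12\|x\|.
\]
So the closed span $\Theta(\cM)$ of the functions $\varphi_n^\cM$ is isomorphic to $X_\cM$.

To decide whether a subset of $[1,n]$ lies in $\cF_{k+1}$, only intervals $I\subset[1,n]$ need be tested. By induction on $k$, the members of $\cF_k$ contained in $[1,n]$ depend only on $\{M\cap[1,n]:M\in\cM\}$, and hence so does $\varphi_n^\cM$. Thus $\cM\mapsto\varphi_n^\cM$ is locally constant. An open set $O$ meets $\Theta(\cM)$ if and only if it contains a finite linear combination of the $\varphi_n^\cM$, and this is an open condition on $\cM$. So $\Theta$ is Borel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A}, $\Tp\cap\Sep$ is the class of spaces which embed into $U_p$, so it is analytic by (F1). By Proposition \ref{dichotomy} and Lemma \ref{borel}, its preimage under the Borel map $\Theta$ is the analytic complete set of (F2). It is therefore analytic complete.
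\end{proof}

\end{document}
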